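\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rot}{\mathcal{R}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Monge--Amp\`ere equations with an isolated zero]{Discontinuous Hessians for Monge--Amp\`ere equations with an isolated zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the planar $C^{2,\delta}$ theorem of Daskalopoulos and Savin for $\det D^2u=g|x|^\alpha$ fails in every dimension $n\geq 3$. For $n\geq4$ and $\alpha$ large, the optimal regularity of strictly convex solutions with $g\equiv1$ is $C^{1,1}$.
\end{abstract}
\maketitle

\section{Introduction}

Monge--Amp\`ere equations whose right-hand side may vanish arise in the Weyl and Minkowski problems and in optimal transport. The simplest degeneracy is an isolated zero modeled on a power of the distance. In the plane, solutions then have H\"older continuous second derivatives. As far as we know, the corresponding question in higher dimensions has remained open. In this paper we answer it in the negative.

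Let $\alpha>0$ and let $g$ be positive and H\"older continuous. We consider Alexandrov solutions of
\begin{equation}\label{MA}
\det D^2u=g(x)|x|^\alpha
\end{equation}
near $0\in\R^n$. We assume that $u$ is strictly convex, which rules out singularities of Pogorelov type. Daskalopoulos and Savin \cite{DS} proved that if $n=2$, then $u\in C^{2,\delta}$ for some $\delta>0$, whatever the value of $\alpha$. We prove the following.

\begin{thm}\label{Main}
Let $n\geq4$, and assume that some positive integer $m$ satisfies
\begin{equation}\label{Range1}
1+\frac\alpha4<m^2<\frac{3\alpha^2}{8(\alpha+2)}.
\end{equation}
Then there is a smooth, bounded, uniformly convex domain $\Omega\ni0$ such that the convex solution of
$$\det D^2u=|x|^\alpha\ \text{ in }\Omega,\qquad u|_{\partial\Omega}=0$$
belongs to $C^{1,1}(\overline\Omega)\cap C^\infty(\overline\Omega\setminus\{0\})$ but not to $C^2(\Omega)$.
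\end{thm}

Condition (\ref{Range1}) holds for $\alpha=28$ (with $m=3$), so the right-hand side can be a polynomial. It also holds for all $\alpha\geq98$, because the intervals $[\frac83m^2+2,\,4m^2-4)$ overlap for $m\geq6$. The regularity in Theorem \ref{Main} is the worst possible, since every strictly convex solution with $g\equiv1$ is $C^{1,1}$ (Proposition \ref{C11}). In three dimensions we have:

\begin{thm}\label{Three}
Let $n=3$, and assume that some positive integer $m$ satisfies
\begin{equation}\label{Range2}
1+\frac\alpha4<m^2<\frac{(\alpha+4)(3\alpha+4)}{8(\alpha+2)}.
\end{equation}
\begin{enumerate}
\item[(i)] For some positive H\"older continuous $g$, equation (\ref{MA}) has a strictly convex solution that is not $C^2$ in any neighborhood of $0$.
\item[(ii)] For $g\equiv1$, there are strictly convex solutions in a ball that converge uniformly to a strictly convex solution, and whose Hessians have no common modulus of continuity in any neighborhood of $0$.
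\end{enumerate}
\end{thm}

Condition (\ref{Range2}) follows from (\ref{Range1}). It holds for $\alpha=8$ and for all $\alpha\geq64$. We do not treat small $\alpha$, and we do not decide whether each individual solution is $C^2$ when $n=3$ and $g\equiv1$.

One motivation for (\ref{MA}) is optimal transport. Restricting $\nabla u$ in Theorem \ref{Main} to the preimage of a small ball, we obtain an optimal map from the measure $|x|^{28}\,dx$ on a smooth domain to Lebesgue measure on a ball which is Lipschitz but not $C^1$. The original motivation in \cite{DS} was the Weyl problem with nonnegative curvature \cite{GL}, where the case $\alpha=2$ appears (see also \cite{J}).

Most of what is known about (\ref{MA}) beyond $C^{1,1}$ is two-dimensional. Guan \cite{G2} and Guan--Sawyer \cite{GS} proved smoothness for planar equations of finite type when the Hessian does not vanish. A smooth metric on $S^2$ with nonnegative curvature, one zero of the curvature, and no $C^2$ isometric embedding was recently constructed in \cite{W}. By \cite{DS}, the zero in such a planar example cannot have the form (\ref{MA}). In higher dimensions, Guan \cite{G1} obtained $C^{1,1}$ estimates for a class of degenerate equations. Rios, Sawyer and Wheeden \cite{RSW} proved smoothness for certain right-hand sides comparable to even powers of $|x|$, assuming that $u\in C^2$ and that $D^2u$ has rank at least $n-1$. Densities that degenerate on the boundary of a convex domain were studied by Jhaveri--Savin \cite{JS}, and Collins--Tong \cite{CT} found a monotonicity formula for homogeneous densities. None of these works decides whether solutions of (\ref{MA}) are $C^2$ when $n\geq3$.

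Our approach shares an idea with the work of Mooney and Rakshit \cite{MR} on $\det D^2u=\chi_\Omega$ near a hole of a planar domain. They follow a section through all scales and sort the scales by how the degenerate set looks after renormalization. When renormalization flattens this set, the limit equation is invariant in the tangential direction. Smaller sections are then controlled by the tangential second derivative, together with a planar estimate which says that sections cannot tilt. We likewise study a flat limit and its tangential second derivatives for (\ref{MA}), and we find a range of scales in which sections do tilt.

Write $x=(y,z)\in\R^2\times\R^{n-2}$ and $\beta=2+\alpha/2$. We first build a solution that behaves at the origin like $|y|^\beta+|z|^2$. Next we look at sections of height $\lambda^2$ centered at a point with $y=0$ and $|z|=s$. There are three cases. If $\lambda\geq s$, they are comparable to sections at the origin. If $s^{\beta/2}\ll\lambda\ll s$, they are so long in $y$ that renormalization flattens the zero of $|x|^\alpha$ to the subspace $\{y=0\}$. If $\lambda\ll s^{\beta/2}$, the zero is not seen. In the flat case the linearized equation has a solution $z_1\varphi(y)$, with $\varphi$ nonlinear, that grows under renormalization. This is a tilt which no shear can remove. We use symmetry to suppress it at the origin but not at nearby centers. If $D_z^2u$ were continuous, the tilt would have to stay small throughout the flat range, and a barrier shows that this range is too long for that.

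Several tools come from \cite{DS}: the flattening of $|x|^\alpha$ in eccentric sections, the iteration around a model solution, and the perturbation of a radial solution by an angular mode. The compactness argument in Lemma \ref{Improve} follows the small perturbation method of Savin \cite{S}.

Section \ref{Prelim} introduces the model solution and its linearization. Section \ref{Key} contains the stability and instability lemmas. Theorems \ref{Main} and \ref{Three} are proved in Sections \ref{ProofMain} and \ref{ProofThree}. Open questions are listed in Section \ref{Future}, and two preliminary results are proved in Section \ref{Appendix}.

\section{Preliminaries}\label{Prelim}

Throughout, $n\geq3$ and (\ref{Range2}) holds. In particular $m\geq2$ and $\beta>5$. Constants depending only on $n,\alpha,m$ are called universal. For a diagonal matrix $E$ and $\zeta\in\R^{n-2}$ we put
$$f_{E,\zeta}=(|y|^2+|Ez+\zeta|^2)^{\alpha/2}.$$
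We use the following standard facts (see \cite{F}).

\begin{enumerate}
\item[(P1)] On a bounded convex domain $D$, the Dirichlet problem with bounded nonnegative density is uniquely solvable if the boundary data are the trace of a convex function in $C(\overline D)$ \cite{H}. The comparison principle holds, and gives
$$\sup_D|u-v|\leq\sup_{\partial D}|u-v|+C(D)\|\det D^2u-\det D^2v\|_{L^\infty}^{1/n}.$$
\item[(P2)] If the density is a positive power of a nonnegative, nonzero polynomial, then it is doubling. The solution is therefore strictly convex and $C^1$ in each compactly contained section, and smooth there wherever the density is positive \cite{C1,C2}. This applies to the whole domain if the boundary data are affine.
\item[(P3)] Let $v$ be smooth with $D^2v>0$ in an open set. If $u_j\to v$ locally uniformly and $\det D^2u_j\to\det D^2v$ in $C^\infty_{loc}$, then $u_j\to v$ in $C^\infty_{loc}$. If $u$ and $v$ have the same density in $B_1$ and $\sup_{B_1}|u-v|$ is small, then $\|u-v\|_{C^3(B_{1/2})}\leq C\sup_{B_1}|u-v|$. The constants depend on a lower bound for $D^2v$ and on $\|v\|_{C^6(B_1)}$.
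\end{enumerate}

The next fact is a simple instance of the estimates for degenerate equations in \cite{G1}. A proof is given in the Appendix.

\begin{prop}\label{C11}
Strictly convex solutions of $\det D^2u=|x|^\alpha$ are locally $C^{1,1}$.
\end{prop}

Let $(r,\theta)$ be polar coordinates for $y$. We call $\{y=0\}$ the axis. The model solution is
$$w=\tfrac12|z|^2+c_\beta r^\beta,\qquad c_\beta=\beta^{-1}(\beta-1)^{-1/2},\qquad\det D^2w=r^\alpha.$$
Set
$$b=\frac\alpha\beta,\qquad\kappa=\frac{4(\beta-1)}{\beta^2},\qquad\rho=\frac2\beta(\beta-1)^{1/4}r^{\beta/2},\qquad N=(\rho^2+|z|^2)^{1/2}.$$
The convex sets $Q_\lambda=\{N<\lambda\}$ are comparable to the sections of $w$ of height $\lambda^2$. We renormalize by
$$T_\lambda(y,z)=(\lambda^{2/\beta}y,\lambda z),\qquad u_\lambda=\lambda^{-2}u\circ T_\lambda.$$
Homogeneity will refer to $T_\lambda$ unless we say otherwise. Thus $w$ and $N$ have degrees $2$ and $1$. Moreover,
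\begin{equation}\label{Scaling}
\det D^2u=f_{E,\zeta}\quad\Longrightarrow\quad\det D^2u_\lambda=f_{\lambda^{b/2}E,\ \lambda^{-2/\beta}\zeta}.
\end{equation}
For a positive diagonal matrix $A$ let
$$w_A=\tfrac12z\cdot Az+(\det A)^{-1/2}c_\beta r^\beta,\qquad S_A(y,z)=((\det A)^{1/(2\beta)}y,\,A^{-1/2}z).$$
Then $w_A\circ S_A=w$. Composition with $S_A$ turns a solution with density $f_{E,0}$ into one with density $f_{E',0}$, where $E'=(\det A)^{-1/(2\beta)}EA^{-1/2}$.

Off the axis, the linearized operator $L=w^{ij}\partial_{ij}$ and its gradient form are
$$L=\Delta_z+L',\qquad L'=\partial_\rho^2+\frac{1+b}\rho\partial_\rho+\frac\kappa{\rho^2}\partial_\theta^2,\qquad|\nabla\phi|_w^2=|\nabla_z\phi|^2+\phi_\rho^2+\frac\kappa{\rho^2}\phi_\theta^2.$$
The functions $\rho^{-b}$ and $\rho^{\nu_j}\cos j\theta$ are solutions, where $\nu_j>0$ is given by $\nu_j(\nu_j+b)=\kappa j^2$. Write $\nu=\nu_m$. Condition (\ref{Range2}) says precisely that
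\begin{equation}\label{Exponents}
\nu_{2m}>2\quad\text{and}\quad\nu<1,
\end{equation}
and (\ref{Range1}) says that in addition $\nu<\alpha/(\alpha+4)$. We fix $\sigma>0$ with
$$2\sigma<\min\{\nu,\ \nu_{2m}-2,\ b/n\}.$$

Let $\Rot$ be the rotation $\theta\mapsto\theta+\pi/m$, and let $\iota_k$ be the reflection $z_k\mapsto-z_k$. A function $u$ is \emph{twisted} if it is even in $\theta$ and $u\circ\Rot=u\circ\iota_1$. It is then invariant under $\Rot^2$. A twisted function is \emph{symmetric} if
\begin{itemize}
\item $n=3$ and $u\circ\Rot=u$, or
\item $n\geq4$, $u\circ\Rot=u\circ\iota_2$, and $u\circ\iota_k=u$ for $k\geq3$.
\end{itemize}
Both properties express invariance under a finite group of isometries that commute with $T_\lambda$ and $S_A$. We define
$$V[u]=u-u\circ\Rot,\qquad\mathcal C_k=\Big\{r>0,\ |\theta|<\frac\pi{2m},\ z_1>0,\dots,z_k>0\Big\}\quad(k=1,2).$$
If $u$ is twisted, then $V[u]=0$ on $\partial\mathcal C_1$. If $n\geq4$ and $u$ is symmetric, then $V[u]=0$ on $\partial\mathcal C_2$.

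Symmetric solutions of the linearized equation have no growing modes (see the Appendix):

\begin{prop}\label{Expansion}
Let $\phi$ be symmetric, with $|\phi|\leq1$ and $L\phi=0$ in $Q_{1/2}\setminus\{y=0\}$. Then there are universally bounded $p_0,\dots,p_{n-2}$ such that
$$\Big|\phi-p_0-\frac12\sum_{k\geq1}p_k(z_k^2-c_\beta r^\beta)\Big|\leq CN^{2+2\sigma},$$
with $C$ universal.
\end{prop}

To carry estimates up to the axis we use exact solutions as barriers.

\begin{lem}\label{Cylinder}
Let $v=\frac12z\cdot Az+U(r)$, where $A\geq\frac12I$ and $U$ is a radial convex function of $y$ with $U(0)=0$. Let $u$ be convex and continuous on the closure of $Z=\{r<r_1,\ |z-z_0|<\ell\}$, with the same Monge--Amp\`ere measure as $v$. If $|u-v|\leq\eps\leq\ell^2/8$ in $Z$ and $|u-v|\leq\eps'$ on $\overline Z\cap\{r=r_1\}$, then
$$|u-v|\leq\eps'+C(n)\,\eps\,\ell^{-2}U(r_1)\quad\text{on }Z\cap\{z=z_0\}.$$
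\end{lem}

\begin{proof}
For $\xi=\pm4\eps\ell^{-2}$, the convex function
$$v+\tfrac\xi2(z-z_0)\cdot A(z-z_0)+\big(1-(1+\xi)^{1-n/2}\big)(U(r_1)-U)\pm\eps'$$
has the same Monge--Amp\`ere measure as $v$. On $\partial Z$ it lies above $u$ for the plus sign and below $u$ for the minus sign. Apply the comparison principle.
\end{proof}

\section{Key Lemmas}\label{Key}

The first two lemmas show that $w$ is stable among symmetric solutions. The last two show that it is unstable among twisted ones.

\begin{lem}\label{Improve}
There are universal $\lambda,\eps_1\in(0,1/8)$ and $C$ with the following property. If $u$ is convex and symmetric, and
$$|u-w|\leq\eps\leq\eps_1,\qquad|\det D^2u-r^\alpha|\leq\eps^{2n}\quad\text{in }Q_1,$$
then there are $q\in\R$ and a diagonal matrix $A$ with $|q|+|A-I|\leq C\eps$ and
$$|u-q-w_A|\leq\eps\lambda^{2+\sigma}\quad\text{in }Q_{2\lambda}.$$
\end{lem}

\begin{proof}
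Fix $\lambda$, to be chosen below, and suppose that the conclusion fails for functions $u_j$ with $\eps_j\to0$. Replace $u_j$ in $Q_{1/2}$ by the solution with density $r^\alpha$ and the same boundary values. By (P1), this keeps the symmetry and changes $u_j$ by $O(\eps_j^2)$.

By (P3), $u_j\to w$ smoothly off the axis. The bounded functions $\phi_j=(u_j-w)/\eps_j$ therefore solve linear equations whose coefficients converge to those of $L$ off the axis. A subsequence converges there locally uniformly to a function $\phi$ satisfying the hypotheses of Proposition \ref{Expansion}. Let $p_k$ be its coefficients, and put
$$v_j=\eps_jp_0+w_{A_j},\qquad A_j=I+\eps_j\,\mathrm{diag}(p_1,\dots,p_{n-2}).$$
Then $(v_j-w)/\eps_j$ converges uniformly to the function subtracted from $\phi$ in that proposition. Hence $|u_j-v_j|\leq C\eps_j$ in $Q_{1/2}$. Also, for any fixed $\rho_1\in(0,\lambda)$ and all large $j$,
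$$|u_j-v_j|\leq C_1\eps_j\lambda^{2+2\sigma}\quad\text{in }Q_{4\lambda}\cap\{\rho\geq\rho_1\},$$
with $C_1$ universal. Lemma \ref{Cylinder}, applied in the cylinders $\{\rho<\rho_1,\ |z-z_0|<\lambda\}$ with $|z_0|<2\lambda$, now gives
$$|u_j-v_j|\leq\eps_j\big(C_1\lambda^{2+2\sigma}+C\rho_1^2\lambda^{-2}\big)\quad\text{in }Q_{2\lambda}.$$
Choosing $\lambda$ so that $C_1\lambda^\sigma\leq1/2$, and then $\rho_1$ small, we reach a contradiction.
\end{proof}

\begin{lem}\label{Stable}
There is a universal $\eps_0>0$ such that the following holds. Let $u$ be symmetric, with $\det D^2u=f_{E,0}$ and $|u-w|\leq\eps_0$ in $Q_1$, where $|E|\leq\eps_0^{2n}$. Then for some positive diagonal matrix $A$,
$$|u-u(0)-w_A|\leq CN^{2+\sigma}\quad\text{in }Q_1,$$
with $C$ universal.
\end{lem}

\begin{proof}
Put $\eps^{(j)}=\eps_0\lambda^{j\sigma}$ and $u^0=u$. Given $u^j$ with $|u^j-w|\leq\eps^{(j)}$ in $Q_1$, we apply Lemma \ref{Improve} and set
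$$u^{j+1}=\big((u^j-q_j)\circ S_{A_j}\big)_\lambda.$$
This function is symmetric, and $|u^{j+1}-w|\leq\eps^{(j+1)}$ in $Q_1$.

We must check the hypothesis on the density at each step. Since $|A_i-I|\leq C\eps^{(i)}$ for $i<j$, formula (\ref{Scaling}) shows that $u^j$ has density $f_{E_j,0}$ with $|E_j|\leq2\lambda^{jb/2}|E|$, provided $\eps_0$ is small. As $2n\sigma<b$,
$$|f_{E_j,0}-r^\alpha|\leq C|E_j|^2\leq C\eps_0^{4n}\lambda^{jb}\leq(\eps^{(j)})^{2n}\quad\text{in }Q_1.$$
So the iteration continues indefinitely. The products $A_0\cdots A_{j-1}$ converge to a matrix $A$ with error $O(\eps^{(j)})$. Scaling back gives $|u-u(0)-w_A|\leq C\lambda^{j(2+\sigma)}$ in $Q_{\lambda^j/2}$ for all $j$.
\end{proof}

The next lemma bounds $V[u]$ from below across any range of scales in which $u$ looks like $w$. For $k\in\{1,2\}$ with $k\leq n-2$, the function
$$\Phi=z_1\cdots z_k\,\rho^\nu\cos m\theta$$
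is a positive solution of $L\Phi=0$ in $\mathcal C_k$, of degree $d=k+\nu$. For $\eta>0$ let
$$\Psi=\Phi-\eta N^d,\qquad\Gamma=\mathcal C_k\cap\{\Psi>0\}.$$
The cones $\Gamma$ exhaust $\mathcal C_k$ as $\eta\to0$, and $\overline\Gamma\cap\{N=1\}$ is a compact subset of $\mathcal C_k$.

\begin{lem}\label{Slow}
Let $p>1$. For each sufficiently small $\eta>0$ there is $\delta_1>0$ with the following property. Let $0<\lambda_1<\lambda_0$, and let $u$ be a convex function near $\overline{Q_{\lambda_0}}$ whose density is invariant under $\Rot$. Assume that for all $\lambda\in[\lambda_1,\lambda_0]$, the function $u_\lambda$ is smooth near $\{N=1,\ \rho^\nu\geq\eta\}$ and satisfies $|D^2u_\lambda-D^2w|\leq\delta_1$ on this set. If $V[u]\geq0$ in $\mathcal C_k\cap Q_{\lambda_0}$ and $V[u]\geq M\geq0$ on $\Gamma\cap\{N=\lambda_0\}$, then
$$V[u]\geq M\lambda_0^{-dp}\big(\Psi^p-\lambda_1^{dp}\big)\quad\text{in }\Gamma\cap\{\lambda_1\leq N\leq\lambda_0\}.$$
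\end{lem}

\begin{proof}
We first show that for small $\eta$,
\begin{equation}\label{Sub}
\Psi L\Psi+(p-1)|\nabla\Psi|_w^2>0\quad\text{on }\overline\Gamma\cap\{N=1\}.
\end{equation}
On this set we have $\Phi\geq\eta$ and $L\Psi=-C_0\eta$, where $C_0=d(d+n+b-2)$. We also have $|\nabla\Psi|_w\geq|\nabla\Phi|_w-d\eta$, and $|\nabla\Psi|_w\geq d\Psi$ by homogeneity. The ratio
$$\frac{|\nabla\Phi|_w^2}{\Phi^2}=\sum_{i\leq k}\frac1{z_i^2}+\frac{\nu^2+\kappa m^2\tan^2m\theta}{\rho^2}$$
tends to infinity as $\Phi\to0$ on $\mathcal C_k\cap\{N=1\}$. So there is $\Phi_0>0$, independent of $\eta$, such that $(p-1)|\nabla\Psi|_w^2\geq2C_0\Phi^2>C_0\eta\Psi$ where $\eta\leq\Phi\leq\Phi_0$. Where $\Phi\geq\Phi_0$, inequality (\ref{Sub}) follows from $|\nabla\Psi|_w\geq d\Psi$ once $\eta$ is small.

The functions $u$ and $u\circ\Rot$ have the same density. Hence $a^{ij}V[u]_{ij}=0$ in $\Gamma\cap\{\lambda_1<N<\lambda_0\}$, where
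$$(a^{ij})=\int_0^1\big(\xi D^2u+(1-\xi)D^2(u\circ\Rot)\big)^{-1}d\xi.$$
After rescaling by $T_\lambda$, these coefficients are close to $w^{ij}$ on $\overline\Gamma\cap\{N=1\}$ if $\delta_1$ is small. Since (\ref{Sub}) is a strict inequality on a compact set and $\Psi$ is homogeneous, we get $a^{ij}(\Psi^p)_{ij}>0$ in $\Gamma\cap\{\lambda_1<N<\lambda_0\}$. The claimed inequality holds on the boundary of this region, because $0\leq\Psi\leq N^d$ in $\Gamma$ and $\Psi=0$ on $\partial\Gamma$. The maximum principle finishes the proof.
\end{proof}

The last lemma treats the flat range of scales. It says that if the tangential Hessian is nearly constant, then the tilt at the top of this range must be very small.

\begin{lem}\label{Unstable}
Let $0<\mu<1-\nu$. There are $\delta,C>0$ and a compact set $K\subset\mathcal C_1\cap\{N=1\}$, depending only on $n,\alpha,m,\mu$, such that the following holds. Let $\lambda_*\in(0,1)$, and let $u\in C^2(Q_2)$ be a twisted convex solution of $\det D^2u=f_{E,\zeta}$. Assume that $|E|\leq\delta$, that $|\zeta|\leq\delta\lambda_*^{2/\beta}$, and that
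$$|u-w|\leq\delta,\qquad|D_z^2u-I|\leq\delta\quad\text{in }Q_2,\qquad V[u]\geq0\quad\text{in }\mathcal C_1\cap Q_2.$$
Then $\min_KV[u]\leq C\lambda_*^\mu$.
\end{lem}

\begin{proof}
The tangent plane of $u$ at $0$ is twisted, so it does not depend on $y$. By convexity it tends to zero as $\delta\to0$. We subtract it, which changes neither $V[u]$ nor $D_z^2u$. Then $u\geq0=u(0)$, and $\sup_{Q_2}|u-w|$ still tends to zero with $\delta$.

We claim that for each $\delta'\in(0,\eps_0)$, if $\delta$ is small enough, then
\begin{equation}\label{AllScales}
\sup_{Q_2}|u_\lambda-w|<\delta'\quad\text{for all }\lambda\in[\lambda_*,1].
\end{equation}
If not, take counterexamples $u^j$ with $\delta_j\to0$, and let $\lambda_j$ be the largest scale at which (\ref{AllScales}) fails. Then $\lambda_j\to0$. By maximality, $|u^j_{\lambda_j}-w|\leq\delta'R^2$ in $Q_{2R}$ for $1\leq R\leq1/\lambda_j$, with equality of the supremum when $R=1$. A subsequence of $u^j_{\lambda_j}$ therefore converges locally uniformly to a twisted convex function $W\geq0=W(0)$ on $\R^n$ with
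$$\sup_{Q_2}|W-w|=\delta',\qquad\sup_{Q_2}|W_R-w|\leq\delta'\quad\text{for }R\geq1.$$
By (\ref{Scaling}) and the bounds on $E$ and $\zeta$, we have $\det D^2W=r^\alpha$.

Moreover $D_z^2W=I$ in the sense of distributions. Hence
$$W=\tfrac12|z|^2+z\cdot B(y)+W^0(y).$$
As $W$ is convex in $y$ for every $z$, the map $B$ is affine. Invariance under $\Rot^2$ makes it constant, and then $B=0$ because $W$ has a minimum at $0$. Since $W$ is twisted, $W^0$ is invariant under $\Rot$. Thus $W$ is symmetric, and Lemma \ref{Stable} applies to $W_R$ for every $R\geq1$. The matrix it produces is $I$, since $W_R(0,z)=|z|^2/2$. Scaling back,
$$|W-w|\leq CR^{-\sigma}N^{2+\sigma}\quad\text{in }Q_R.$$
Letting $R\to\infty$ gives $W=w$, a contradiction. This proves (\ref{AllScales}).

Now take $k=1$, and define $p>1$ by $(1+\nu)p=2-\mu$. Let $\eta$ and $\delta_1$ be as in Lemma \ref{Slow}, and let $K=\overline\Gamma\cap\{N=1\}$. By (\ref{AllScales}), (\ref{Scaling}) and (P3), that lemma applies with $\lambda_0=1$ and $\lambda_1=\lambda_*$ if $\delta'$ and $\delta$ are small. Fix $\bar x\in\Gamma\cap\{N=1\}$ and $R>1$ such that $(R^d\Psi(\bar x))^p\geq2$. If $R\lambda_*>1$ the conclusion is trivial, since $V[u]\leq2\delta$. Otherwise,
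$$\lambda_*^{2-\mu}\min_KV[u]\leq V[u](T_{R\lambda_*}\bar x)\leq2\delta'(R\lambda_*)^2.$$
The second inequality uses (\ref{AllScales}) and $V[w]=0$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{ProofMain}

We start with a construction that will also be used in three dimensions. Let $k=2$ if $n\geq4$, and let $k=1$ if $n=3$. Put
$$\psi=z_1\cdots z_k\,\chi(\rho,|z|)\cos m\theta,$$
where $\chi\geq0$ is chosen so that $\psi$ is smooth, compactly supported away from the axis, and positive at some point of $\mathcal C_k\cap\{w=1\}$. For small $\eps\geq0$ the function $w+\eps\psi$ is convex, and $\Omega^\eps=\{w+\eps\psi<1\}$ contains $\overline{Q_1}$. Fix a small $e>0$, and let $u^\eps$ solve
\begin{equation}\label{Dirichlet}
\det D^2u^\eps=f_{eI,0}\ \text{ in }\Omega^\eps,\qquad u^\eps=1\ \text{ on }\partial\Omega^\eps.
\end{equation}
By (P2), $u^\eps$ is strictly convex, and smooth away from $0$. By uniqueness it is twisted, and it is symmetric if $n\geq4$ or $\eps=0$. By (P1), $|u^\eps-w|\leq C(\eps+e^{2/n})$. So Lemma \ref{Stable} applies in the symmetric cases when $e$ and $\eps$ are small. Note also that $e^{2(n-2)/n}u^\eps(y,z/e)$ has density exactly $|x|^\alpha$.

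We claim that for small $\eps>0$,
\begin{equation}\label{Positive}
V[u^\eps]>0\quad\text{in }\mathcal C_k\cap\Omega^\eps.
\end{equation}
Since $\psi\circ\Rot=-\psi$ and $\psi\geq0$ in $\mathcal C_k$, the rotation $\Rot$ maps the convex set $\mathcal C_k\cap\Omega^\eps$ into $\Omega^\eps$. We have $V[u^\eps]=0$ on $\partial\mathcal C_k$. On $\mathcal C_k\cap\partial\Omega^\eps$ we have $V[u^\eps]=1-u^\eps\circ\Rot\geq0$, with strict inequality where $\psi>0$. The comparison principle gives $V[u^\eps]\geq0$, and the strong maximum principle gives (\ref{Positive}).

\begin{proof}[{\bf Proof of Theorem \ref{Main}}]
Fix a small $\eps>0$. Let $A$ be the matrix that Lemma \ref{Stable} gives for $u^\eps$, and set $u=(u^\eps-u^\eps(0))\circ S_A$. Then $u$ is symmetric and has density $f_{E,0}$ for some diagonal $E$. Near the origin,
\begin{equation}\label{Origin}
|u-w|\leq CN^{2+\sigma},\qquad\text{and}\qquad V[u]>0\ \text{ in }\mathcal C_2.
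\end{equation}
In this proof constants may depend on $u$.

We show that $u$ is not $C^2$ in any neighborhood of $0$. Assume that it is. Then $D_z^2u(0)=I$, by (\ref{Origin}).

By (\ref{Range1}) we have $\nu<(1-\nu)\alpha/4$. We can therefore choose $\mu\in(0,1-\nu)$ and $p>1$ with
\begin{equation}\label{Gap}
(2+\nu)p-2<\frac{\mu\alpha}4.
\end{equation}
Let $\delta$ and $K$ be given by Lemma \ref{Unstable}, and let $\mathbf e$ be the unit vector in the $z_2$ direction. The set $K+3\mathbf e$ is a compact subset of $\mathcal C_2$. So it lies in the cone $\Gamma$ of Lemma \ref{Slow}, for $k=2$, if $\eta$ is small.

First we work at the scales of the origin. By (\ref{Origin}), (\ref{Scaling}) and (P3), $u_\lambda\to w$ as $\lambda\to0$, locally uniformly in $\R^n$ and smoothly off the axis. Thus Lemma \ref{Slow} applies with some fixed $\lambda_0$, some $M>0$, and every $\lambda_1<\lambda_0$. Letting $\lambda_1\to0$ gives $V[u]\geq c\Psi^p$ in $\Gamma\cap Q_{\lambda_0}$.

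Next we move the center along the axis. For small $s>0$ let
$$\tilde u(x)=u_s(x+3\mathbf e)-3z_2-\tfrac92.$$
This function is twisted, and $V[\tilde u]>0$ in $\mathcal C_1\cap Q_2$. Since $\Psi$ has degree $2+\nu$, the previous bound gives
\begin{equation}\label{Lower}
\min_KV[\tilde u]\geq cs^{(2+\nu)p-2}.
\end{equation}
As $s\to0$ we have $\tilde u\to w$ uniformly in $Q_2$. Because $D^2u$ is continuous, we also have $D_z^2\tilde u\to I$ uniformly in $Q_2$. The density of $\tilde u$ is $f_{\tilde E,\zeta}$ with $|\tilde E|+|\zeta|\leq Cs^{b/2}$. Hence, for small $s$, Lemma \ref{Unstable} applies with $\lambda_*=C's^{\beta b/4}=C's^{\alpha/4}$. It gives
$$\min_KV[\tilde u]\leq Cs^{\mu\alpha/4}.$$
By (\ref{Gap}), this contradicts (\ref{Lower}) when $s$ is small.

It follows that $e^{2(n-2)/n}u^\eps(y,z/e)$ is a strictly convex solution of $\det D^2u=|x|^\alpha$ that is not $C^2$ near $0$. It is locally $C^{1,1}$ by Proposition \ref{C11}. Away from its minimum point $0$, it is smooth with positive definite Hessian. We take for $\Omega$ a compactly contained sublevel set and subtract a constant.
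\end{proof}

\section{Proof of Theorem \ref{Three}}\label{ProofThree}

In this section $n=3$, and we write $t$ for $z$. We fix $\mu=(1-\nu)/2$, and we let $\delta$ and $K$ be given by Lemma \ref{Unstable}.

\begin{proof}[{\bf Proof of Theorem \ref{Three}(ii)}]
Consider the solutions $u^\eps$ of (\ref{Dirichlet}). They converge locally uniformly to $u^0$ as $\eps\to0$, and a single linear change of variables turns them all into solutions with density $|x|^\alpha$. Subtract $u^0(0)$ from each of them and compose with the map $S_A$ that Lemma \ref{Stable} gives for $u^0$. We may then assume that $u^0=w+O(N^{2+\sigma})$.

Suppose that, along some sequence $\eps\to0$ of positive numbers, the Hessians have a common modulus of continuity near $0$. Then $u^\eps\to u^0$ in $C^2$ near $0$, and $u^0_{tt}(0)=1$. Take $\lambda$ small, and then $\eps$ small. The function $(u^\eps)_\lambda$ satisfies the hypotheses of Lemma \ref{Unstable} with $\zeta=0$, and hence for every $\lambda_*\in(0,1)$. So $V[(u^\eps)_\lambda]$ vanishes somewhere in $K$, which contradicts (\ref{Positive}).
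\end{proof}

For part (i) we insert tilted solutions into a sequence of thin tubes around the axis.

\begin{proof}[{\bf Proof of Theorem \ref{Three}(i)}]
\emph{Step 1: the background solution.} Let
$$U(y,a)=(\beta-1)^{-1/2}\int_0^r\big[(\xi^2+a^2)^{\beta-1}-|a|^{2\beta-2}\big]^{1/2}d\xi.$$
Then $\det D_y^2U=(r^2+a^2)^{\alpha/2}$ and $U(y,0)=c_\beta r^\beta$. The function $U$ is homogeneous of degree $\beta$ under ordinary dilations of $(y,a)$, and it is smooth where $a\neq0$. Since $\beta>5$, it is $C^3$ away from the origin. The matrix $D_y^2U$ is comparable to $(r^2+a^2)^{(\beta-2)/2}I$.

The function $\bar u=t^2/2+U(y,t)$ satisfies $\det D^2\bar u=\bar g|x|^\alpha$, where
$$\bar g=1+U_{aa}-\nabla_yU_a\cdot(D_y^2U)^{-1}\nabla_yU_a.$$
Here $\bar g-1$ is $C^1$ away from the origin and has ordinary degree $\beta-2>1$. So in a small ball $\bar g$ is positive and Lipschitz, and $D^2\bar u>0$ away from $0$.

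For small $s>0$ we rescale by $x\mapsto(0,s)+T_{s^2}x$ and divide by $s^4$. Put
$$a=s^{1-4/\beta},\qquad\eps=a^\mu,\qquad\Lambda=s^{-1/2},\qquad h=(r^2+a^2)^{1/2}.$$
Up to an affine function of $t$, the background solution becomes
$$\hat u=\tfrac12t^2+U(y,a(1+st)).$$
The density $|x|^\alpha$ becomes $(r^2+a^2(1+st)^2)^{\alpha/2}$. We work in the tube $Z=\{\rho<5,\ |t|<3\Lambda\}$, where this density equals $(1+O(s^{1/2}))h^\alpha$. Let $v=\frac12t^2+U(y,a)$, so that $\det D^2v=h^\alpha$. By the homogeneity of $U$,
\begin{equation}\label{Freeze}
|D_y^i\partial_t^j(\hat u-v)|\leq Cs^{1/2}h^{\beta-i}\quad\text{in }Z,\qquad i+j\leq2.
\end{equation}
All constants below are independent of $s$.

\emph{Step 2: a tilted solution in the tube.} Let $\psi=t\,\chi_0(\rho,t)\cos m\theta$, where $\chi_0\geq0$ is smooth, even in $t$, and compactly supported in $\{4<\rho<6,\ |t|<1\}$. We require $\psi(x_0)>0$ at some point $x_0\in\mathcal C_1\cap\{\rho=5\}$. For small $s$ the function $v+\eps\psi$ is convex, so we can solve
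$$\det D^2u^*=h^\alpha\ \text{ in }Z,\qquad u^*=v+\eps\psi\ \text{ on }\partial Z.$$
The solution is twisted. By comparison, $|u^*-v|\leq C\eps$ in $Z$, and $V[u^*]\geq0$ in $\mathcal C_1\cap Z$. Since $v\to w$ as $s\to0$, sections of $u^*$ of a fixed small height, centered in $\{\rho\leq4,\ |t|\leq2\Lambda\}$, are compactly contained in $Z$. By (P2), $u^*$ is smooth near this set.

We claim that
\begin{equation}\label{Tilt}
\min_KV[u^*]\geq c\eps.
\end{equation}
In the intersection of $Z$ with a small fixed ball around $x_0$, let
$$H=M_1|x-x_0|^2+M_2(25-\rho^2).$$
Choose $M_1$ so that $|u^*-v-\eps\psi|\leq\eps H$ on the boundary of this set. Since $L\rho^2=4+2b$, we can then choose $M_2$ so that $LH\leq-|L\psi|-1$. For small $s$, the functions $v+\eps(\psi+H)$ and $v+\eps(\psi-H)$ are convex, and are respectively a supersolution and a subsolution. Hence $|u^*-v-\eps\psi|\leq\eps H$ near $x_0$. The same argument works near $\Rot x_0$, where $\psi$ has the opposite sign. So $V[u^*]\geq c\eps$ at a fixed point of $\mathcal C_1\cap Z$ close to $x_0$. By (P3), $V[u^*]$ solves an equation that is uniformly elliptic on compact subsets of $\mathcal C_1\cap\{\rho<5\}$, uniformly for small $s$. The Harnack inequality gives (\ref{Tilt}).

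Suppose that $|u^*_{tt}-1|\leq\delta$ in $Q_2$. Then Lemma \ref{Unstable} applies with $E=0$, $\zeta=a$ and $\lambda_*=(a/\delta)^{\beta/2}$. Together with (\ref{Tilt}) it gives $a^\mu\leq Ca^{\mu\beta/2}$, which is false for small $s$. Therefore
\begin{equation}\label{Jump}
\sup_{Q_2}|u^*_{tt}-1|>\delta.
\end{equation}

\emph{Step 3: gluing.} On $\{\rho=5,\ 1\leq|t|\leq3\Lambda\}$ we have $u^*=v$. Apply Lemma \ref{Cylinder} with $\eps'=0$ and a large fixed $\ell$. It shows that the supremum of $|u^*-v|$ on a slice $\{t=t_0\}$ is at most half of its supremum on $\{|t-t_0|\leq\ell\}$, provided $1+\ell\leq|t_0|\leq3\Lambda-\ell$. By iteration,
$$|u^*-v|\leq e^{-c\Lambda}\quad\text{in }Z\cap\{\Lambda/2\leq|t|\leq5\Lambda/2\}.$$

Let $\chi=\chi_1(\rho)\chi_2(t/\Lambda)$ be a smooth cutoff that equals $1$ in $Z_1=\{\rho\leq3,\ |t|\leq\Lambda\}$ and vanishes outside $Z_2=\{\rho\leq4,\ |t|\leq2\Lambda\}$. We claim that
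\begin{equation}\label{Transition}
|D_y^i\partial_t^j(u^*-v)|\leq C\eps h^{\beta-i}\quad\text{in }Z_2\setminus Z_1,\qquad i+j\leq3.
\end{equation}
Where $\rho\geq3$, this follows from (P3) and $|u^*-v|\leq C\eps$. Where $|t|\geq\Lambda$, rescale around the point in question by a small multiple of $h$ in $y$ and of $h^{\beta/2}$ in $t$, and divide by $h^\beta$. Then $v$ becomes uniformly convex, with bounded derivatives modulo affine functions, and $u^*-v$ has size at most $Ca^{-\beta}e^{-c\Lambda}$. This is smaller than any power of $s$, so (P3) gives (\ref{Transition}) there as well.

Replace $\hat u$ in $Z$ by $\tilde u=(1-\chi)\hat u+\chi u^*$. We have $|D_y^i\partial_t^j\chi|\leq Ch^{-i}$, and $D^2v$ is comparable to $\mathrm{diag}(h^{\beta-2},h^{\beta-2},1)$. By (\ref{Freeze}) and (\ref{Transition}),
$$(1-C\omega)D^2v\leq D^2\tilde u\leq(1+C\omega)D^2v\quad\text{in }Z\setminus Z_1,\qquad\omega=s^{1/2}+\eps,$$
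and the third derivatives of $\tilde u$ are bounded there. In $Z_1$ we have $\tilde u=u^*$, so $\det D^2\tilde u=h^\alpha$. Thus $\tilde u$ is smooth with positive definite Hessian in $Z$, and it equals $\hat u$ near $\partial Z$.

We return to the original variables, in which the tube lies in $\{r\leq Cs^{4/\beta},\ |t-s|\leq3s^{3/2}\}$. The modified function has density $g|x|^\alpha$, where $g=\bar g$ near the boundary of the tube. By the estimates above, there are $\gamma_1,M>0$ independent of $s$ such that
$$|g-\bar g|\leq Cs^{\gamma_1},\qquad|\nabla(g-\bar g)|\leq Cs^{-M}$$
in the tube. Hence $g-\bar g$ is bounded in $C^\gamma$, uniformly in $s$, for $\gamma=\gamma_1/(\gamma_1+M)$.

Make this modification for $s=2^{-j}$ and all large $j$. The tubes are disjoint. We obtain a function $u$ in a small ball which is $C^2$ with positive definite Hessian away from $0$, and which satisfies $|u|\leq C|x|^2$. It is therefore strictly convex, and it solves (\ref{MA}) with $g$ positive and in $C^\gamma$. On the axis between the tubes we have $u_{tt}=1$. The rescaling does not change $u_{tt}$, so by (\ref{Jump}) every tube contains a point where $|u_{tt}-1|>\delta$. Thus $u_{tt}$ has no limit at the origin.
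\end{proof}

\section{Future Directions}\label{Future}

The following questions are left open.

\begin{enumerate}
\item Is every strictly convex solution of $\det D^2u=|x|^\alpha$ in $\R^3$ of class $C^2$? The proof of Theorem \ref{Main} needs two flat directions, one to move the center and one to tilt. By Theorem \ref{Three}(ii), a positive answer could not come with a uniform estimate.
\item Does the theorem of \cite{DS} hold in all dimensions when $\alpha$ is small, and in particular when $\alpha=2$? In that case $\nu_j>1$ for all $j\geq2$, so the instability used here is absent.
\item What happens once the tilt is of order one? Lemma \ref{Unstable} shows that the tangential Hessian must change by a definite amount, but it does not describe the sections at smaller scales. A first step would be to classify the entire solutions of $\det D^2u=|y|^\alpha$.
\end{enumerate}

\section{Appendix}\label{Appendix}

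\begin{proof}[{\bf Proof of Proposition \ref{C11}}]
By (P2), $u$ is smooth away from the origin. Let $S$ be a compactly contained section at $0$. For $\tau>0$, let $u^\tau$ solve
$$\det D^2u^\tau=(|x|^2+\tau)^{\alpha/2}\ \text{ in }S,\qquad u^\tau=u\ \text{ on }\partial S.$$
By (P1)--(P3), $u^\tau$ is smooth in $S$ and converges to $u$ as $\tau\to0$, smoothly away from $0$. Differentiating the equation twice and using the concavity of $\log\det$, we get
$$(u^\tau)^{ij}(\Delta u^\tau)_{ij}\geq\tfrac\alpha2\Delta\log(|x|^2+\tau)\geq0.$$
So in a small ball around $0$, the function $\Delta u^\tau$ is bounded by its maximum on the boundary sphere. This maximum stays bounded as $\tau\to0$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{Expansion}}]
Since $\rho^{-b}$ is a positive solution that blows up on the axis, the axis can be ignored when we apply the maximum principle to bounded subsolutions.

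We first bound the $z$-derivatives. The operator $L$ commutes with translations in $z$, so after mollifying in $z$ we may assume that these derivatives are bounded, as long as our estimates do not depend on the mollification. Let $\chi$ be a smooth cutoff function of $N^2$. Then $L\chi$ and $|\nabla\chi|_w$ are bounded, and hence
$$L(\chi^2\phi_{z_k}^2)\geq-C\phi_{z_k}^2,\qquad L(\phi^2)\geq2\phi_{z_k}^2.$$
The maximum principle for $\chi^2\phi_{z_k}^2+C\phi^2$ bounds $\phi_{z_k}$ in a smaller region. Repeating the argument, we get $|D_z^i\phi|\leq C_i$ in $Q_{1/4}$ for all $i$. From now on $\rho,|z|\leq1/8$. Elsewhere the proposition is trivial.

Next we record a fact about $L'$. Let $\varphi(\rho,\theta)$ be bounded, with Fourier modes only of order at least $j$. If $0<\gamma<\nu_j$ and $|L'\varphi|\leq C\rho^{\gamma-2}$, then
\begin{equation}\label{Modes}
|\varphi|\leq C'\rho^\gamma.
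\end{equation}
Indeed, wherever the function $P(\rho)=\|\varphi(\rho,\cdot)\|_{L^2(S^1)}$ is positive, it satisfies
$$P''+\frac{1+b}\rho P'-\frac{\nu_j(\nu_j+b)}{\rho^2}P\geq-C\rho^{\gamma-2}.$$
Comparing $P$ with $C'\rho^\gamma+\xi\rho^{-b}$ and letting $\xi\to0$ gives $P\leq C'\rho^\gamma$. Elliptic estimates on dyadic annuli then give (\ref{Modes}).

Write $\phi=\phi^0+\phi^++\phi^-$, where $\phi^0$ is the average of $\phi$ in $\theta$ and $\phi^-=\frac12V[\phi]$. Each of the three terms, and each of its $z$-derivatives, is a bounded solution of $L'\varphi=-\Delta_z\varphi$.

The term $\phi^-$ vanishes if $n=3$. If $n\geq4$, it has modes of order at least $m$, and it is odd in both $z_1$ and $z_2$. Since $2\sigma<\nu$, we may apply (\ref{Modes}) to $\phi^-_{z_1z_2}$ with $\gamma=2\sigma$. We get $|\phi^-|\leq C|z_1z_2|\rho^{2\sigma}$.

The term $\phi^+$ has modes of order at least $2m$. By (\ref{Modes}) with $\gamma=2\sigma$, we have $|\Delta_z\phi^+|\leq C\rho^{2\sigma}$. Since $2+2\sigma<\nu_{2m}$, a second application gives $|\phi^+|\leq C\rho^{2+2\sigma}$.

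Finally, $(\rho^{1+b}\phi^0_\rho)_\rho=-\rho^{1+b}\Delta_z\phi^0$. As $\phi^0$ is bounded, integration gives $\phi^0=F(z)+O(\rho^2)$, and the same holds for all $z$-derivatives. Integrating once more,
$$\phi^0=F(z)-\frac{\rho^2}{4+2b}\Delta F(z)+O(\rho^4).$$
The function $F$ has universally bounded derivatives and is even in each variable. Also $\rho^2/(4+2b)=\frac12c_\beta r^\beta$. The proposition follows by expanding $F$ at $0$, with $p_0=F(0)$ and $p_k=F_{z_kz_k}(0)$.
\end{proof}

\end{document}
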